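# A short proof that twisted $L^2$-torsion obstructs fibring over the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes and Lück proved that the twisted $L^2$-torsion function of a finite complex fibring over the circle with fibre $F$ is $0$ for small $t$ and $\chi(F)\ln t$ for large $t$, provided the fundamental group is residually finite and satisfies the Farrell–Jones Conjecture. We give a short proof from textbook properties of determinants and torsion. It also gives the vanishing of the $L^2$-Betti numbers, and it does not need the Farrell–Jones hypothesis.

## 1. The theorem

Let $X$ be a connected finite CW-complex, $G=\pi_1(X)$, and $\phi\colon G\to\mathbb Z$ a homomorphism. For a matrix $M$ over $\mathbb CG$ and $z\in\mathbb C^\times$, let $M(z)$ be its image under the ring automorphism $g\mapsto z^{\phi(g)}g$.

For $t>0$, apply this twist to the differentials of the cellular chain complex $C_*(\widetilde X)$, and let $\rho_X(t)$ be the $L^2$-torsion of the result. It is a real number whenever $G$ is residually finite and $\widetilde X$ is $L^2$-acyclic [L18, Liu]. The *reduced twisted $L^2$-torsion function* $\overline\rho^{(2)}(\widetilde X;\phi)$ is the class of $\rho_X$ modulo integer multiples of $\ln t$.

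**Theorem.** *Let $X$ and $F$ be connected finite CW-complexes. Suppose that $X$ is homotopy equivalent to the mapping torus of a homotopy equivalence $f\colon F\to F$, or to the total space of a fibration over $S^1$ with fibre $F$. Let $\phi\colon G=\pi_1(X)\to\mathbb Z$ be the associated epimorphism.*

*(a) We have $b_n^{(2)}(\widetilde X)=0$ for all $n$.*

*(b) If $G$ is residually finite, there are $T_0,T_\infty>0$ and a representative $\rho$ of $\overline\rho^{(2)}(\widetilde X;\phi)$ such that*

$$
\rho(t)=\begin{cases}0&\text{for }t<T_0,\\ \chi(F)\ln t&\text{for }t>T_\infty.\end{cases}
$$

*In particular, $\overline\rho^{(2)}(\widetilde X;\phi)$ is special in the sense of [HL].*

### Previous results

Part (a) is Lück's mapping torus theorem [L94a]. For fibred 3-manifolds, (b) is due to Dubois, Friedl and Lück [DFL]; see also Ben Aribi [BA] for fibred knots. Lück [L18] determined the asymptotic behaviour for general mapping tori.

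The best previous result is that of Hughes and Lück [HL, Theorem 1.1]. It is the theorem above, with the additional hypothesis in (b) that $G$ satisfies the Farrell–Jones Conjecture. Theirs is the only proof I know in this generality. It has four stages.

1. It imports acyclicity and homotopy invariance from [L18]. Homotopy invariance is where Farrell–Jones enters.
2. It computes the function at one end by inserting a Neumann series into the integral formula of Carey, Farber and Mathai [CFM].
3. It applies this to both $\phi$ and $-\phi$, using a chain-level mapping torus lemma of Hughes, Leary and Lück. This leaves an unknown slope.
4. It identifies the slope by citing Lück's asymptotic theorem for mapping tori [L18].

### What is new

The proof below uses none of those imported results. It rests on two factorisations:

$$
1-A^N=\prod_{\zeta^N=1}(1-\zeta A),
\qquad
1-tA\simeq(-t)\cdot A\cdot(1-t^{-1}B).
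$$

Here $A$ is the monodromy on chains and $B$ is a homotopy inverse. The first gives both (a) and the formula for small $t$. The second gives the formula for large $t$, including the slope.

An elementary lemma on invertible integral matrices (Lemma 2) replaces the Farrell–Jones Conjecture. So the theorem obtained is also stronger than that of [HL].

Several ideas have precedents. Rotation invariance of Fuglede–Kadison determinants is familiar in operator algebras; see for example [Den]. The dimension count in Lemma 1 is an analogue of the use of cyclic covers in [L94a]. Lemma 2 uses the polynomial approximation method of [L94b] in its easiest case, where there is a spectral gap. The case $t=1$ of that lemma is well known, and a version with a real exponent follows from Liu's convexity theorem [Liu].

## 2. Textbook facts

Matrices over $\mathbb CG$ act as bounded $G$-operators between the spaces $\ell^2(G)^r$, and products denote composition. For a square matrix, $\operatorname{tr}M$ is the sum of the coefficients of the identity element in the diagonal entries.

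Let $\mu_M$ be the spectral measure of $M^*M$. It is the unique compactly supported measure on $[0,\infty)$ with moments $\operatorname{tr}\big((M^*M)^k\big)$. The von Neumann dimension of the kernel and the Fuglede–Kadison determinant are

$$
\dim\ker M=\mu_M(\{0\}),\qquad
\ln\det M=\tfrac12\int_{(0,\infty)}\ln x\,d\mu_M(x).
$$

Dimension satisfies the rank–nullity formula, where $\operatorname{rk}M=\dim\overline{\operatorname{im}M}$. On invertible operators of $\ell^2(G)^r$, the determinant is multiplicative and lies between $\|M^{-1}\|^{-r}$ and $\|M\|^r$. See [L02, Theorems 1.12 and 3.14].

A finite complex $(C,c)$ of spaces $\ell^2(G)^r$ is *det-acyclic* if its $L^2$-Betti numbers vanish and all $\det c_n$ are positive. Its $L^2$-torsion is

$$\rho(C)=-\sum_n(-1)^n\ln\det c_n.$$

For a chain homotopy equivalence $u\colon C\to C'$, put $\tau(u)=\rho(\operatorname{cone}u)$. We use the usual rules of torsion, valid for every group.

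- **(T1)** If $\gamma$ is a chain contraction of $C$, then $C$ is det-acyclic and $\rho(C)=\ln\det(c+\gamma\colon C_{\rm odd}\to C_{\rm even})$.
- **(T2)** The number $\tau(u)$ depends only on the homotopy class of $u$, and $\tau(uv)=\tau(u)+\tau(v)$.
- **(T3)** If $u$ is a chain isomorphism, then $\tau(u)=\sum_n(-1)^n\ln\det u_n$.
- **(T4)** If one of $C,C'$ is det-acyclic, so is the other, and $\rho(C')-\rho(C)=\tau(u)$.

See [L02, Lemma 3.41 and Theorem 3.35]. Rules (T3) and (T4) are instances of the *sum formula*: if two complexes in a based short exact sequence are det-acyclic, so is the third, and $\rho$ is additive.

## 3. Two lemmas

A matrix over $\mathbb CG$ has *weight $k$* if every group element $g$ occurring in it has $\phi(g)=k$. In that case $M(z)=z^kM$. Every matrix is uniquely a finite sum of weight components, and weights add under composition.

**Lemma 1.** *Let $G$ be any group, and let $A\in M_r(\mathbb CG)$ have weight $1$ or $-1$. Then $\dim\ker(1-A)=0$. If $A$ has spectral radius less than $1$, then $\det(1-A)=1$.*

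*Proof.* For $|\zeta|=1$, the twist $M\mapsto M(\zeta)$ preserves products, adjoints and traces. It therefore preserves $\mu_M$. So the operators $1-\zeta A$ with $|\zeta|=1$ all have the same kernel dimension and the same determinant.

Let $\zeta$ run through the $N$-th roots of unity. The spaces $\ker(1-\zeta A)$ are eigenspaces of $A$ for distinct eigenvalues, so their direct sum injects into $\ell^2(G)^r$. Hence $N\dim\ker(1-A)\le r$ for all $N$. This proves the first claim.

If the spectral radius is less than $1$, then every $1-\zeta A$ is invertible, and $\|A^N\|\le\frac12$ for large $N$. For such $N$,

$$
\det(1-A)^N=\prod_{\zeta^N=1}\det(1-\zeta A)=\det(1-A^N)\in[2^{-r},2^r].
$$

Take $N$-th roots and let $N\to\infty$. ∎

**Lemma 2.** *Let $G$ be residually finite and $U\in GL_r(\mathbb ZG)$. There is an integer $m$ such that $\det U(t)=t^m$ for all $t>0$.*

*Proof.* Let $\dot U$ be the derivative of $U(z)$ at $z=1$. It is a matrix over $\mathbb ZG$, so $m=\operatorname{tr}(U^{-1}\dot U)$ is an integer.

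For a finite quotient $Q$ of $G$, let $M_Q$ be the complex matrix by which $M\in M_r(\mathbb CG)$ acts on $(\mathbb CQ)^r$. Write $\operatorname{Tr}$ and $\operatorname{Det}$ for the ordinary trace and determinant. If no nontrivial group element occurring in $M$ dies in $Q$, then

$$
\operatorname{Tr}M_Q=|Q|\operatorname{tr}M. \tag{1}
$$

Fix $t,\varepsilon>0$ and put $P=U(t)^*U(t)$. Let $\kappa$ be the sum of the absolute values of all coefficients of $P$ and $P^{-1}$, which are both matrices over $\mathbb CG$. The spectra of $P$ and of every $P_Q$ lie in $[\kappa^{-1},\kappa]$.

Choose a polynomial $p$ within $\varepsilon$ of $\ln$ on this interval. By residual finiteness, choose $Q$ so that (1) holds for $p(P)$ and for $U^{-1}\dot U$. Then $\operatorname{tr}\ln P$ and $|Q|^{-1}\operatorname{Tr}\ln P_Q$ differ by at most $2r\varepsilon$. Equivalently,

$$
\Big|\ln\det U(t)-|Q|^{-1}\ln|\operatorname{Det}U(t)_Q|\Big|\le r\varepsilon. \tag{2}
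$$

The matrix $U(z)_Q$ is invertible over $\mathbb Z[z^{\pm1}]$, so $\operatorname{Det}U(z)_Q=\pm z^k$ for some $k$. Taking the logarithmic derivative at $z=1$ gives

$$k=\operatorname{Tr}\big((U^{-1}\dot U)_Q\big)=m|Q|.$$

So (2) reads $|\ln\det U(t)-m\ln t|\le r\varepsilon$, and $\varepsilon$ was arbitrary. ∎

Now let $u$ be a chain homotopy equivalence of finite based free $\mathbb ZG$-complexes, with $G$ residually finite. Its cone has a contraction $\gamma$ over $\mathbb ZG$. The matrix $U=(c+\gamma)_{\rm odd}$ is invertible over $\mathbb ZG$, because $(c+\gamma)^2=1+\gamma^2$ is unipotent. Since $\gamma(t)$ contracts the cone of $u(t)$, rule (T1) and Lemma 2 give an integer $m$ such that

$$
\tau(u(t))=m\ln t\ \text{ for all }t>0;\qquad\text{in particular }\tau(u)=0. \tag{3}
$$

## 4. Proof of the theorem

The total space of a fibration over $S^1$ is homotopy equivalent, compatibly with $\phi$, to the mapping torus of its monodromy. So in either case

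$$X\simeq T=F\times[0,1]\big/\big((x,1)\sim(f(x),0)\big),$$

and we may take $f$ cellular. Let $r_n$ be the number of $n$-cells of $F$.

**The chain complex.** Lift $T\to\mathbb R/\mathbb Z$ to a map $h\colon\widetilde T\to\mathbb R$, so that $h(gx)=h(x)+\phi(g)$. Since $\pi_1(F)\cong\ker\phi$, each integer level $h^{-1}(k)$ is a copy of $\widetilde F$.

Let $(D,d)$ be the cellular $\mathbb ZG$-complex of $h^{-1}(\mathbb Z)$. As a basis, take one lift in level $0$ of each cell of $F$. Then $D_n$ has rank $r_n$, and $d$ has weight $0$.

Following the interval direction maps each level to the next by a lift of $f$. This gives a $\mathbb ZG$-chain map $A\colon D\to D$ of weight $1$. It is an isomorphism on homology, hence a chain homotopy equivalence.

The cells of $\widetilde T$ are the cells $e$ of $h^{-1}(\mathbb Z)$ and the cylinders $e\times(0,1)$. With suitable orientations, $C_*(\widetilde T)=\operatorname{cone}(1-A)$, with differentials

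$$
c_{n+1}=\begin{pmatrix}-d_n&0\\ 1-A_n&d_{n+1}\end{pmatrix}\colon
D_n\oplus D_{n+1}\to D_{n-1}\oplus D_n.
$$

The twisted complex is therefore $\operatorname{cone}(1-tA)$.

**Proof of (a).** The differential $c_{n+1}$ contains the block $1-A_n$, which has rank $r_n$ by Lemma 1. Hence $\operatorname{rk}c_{n+1}\ge r_n$ for all $n$, and

$$
0\le b_n^{(2)}(\widetilde X)=b_n^{(2)}(\widetilde T)
=r_{n-1}+r_n-\operatorname{rk}c_n-\operatorname{rk}c_{n+1}\le0.
$$

**Proof of (b).** By (T4) and (3), the functions $\rho_X$ and $\rho_T$ differ by an integer multiple of $\ln t$. So $\rho_T$ represents $\overline\rho^{(2)}(\widetilde X;\phi)$, and it suffices to compute $\rho_T$.

Choose a chain homotopy inverse $B$ of $A$ over $\mathbb ZG$. Thus

$$dB=Bd,\qquad AB-1=dH+Hd$$

for some $H$. Since $d$ has weight $0$ and $A$ has weight $1$, both equations remain true when $B$ and $H$ are replaced by their components of weight $-1$ and $0$, respectively. So we may assume that $B$ has weight $-1$.

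Choose $T_0,T_\infty>0$ so that every $A_n$ has spectral radius at most $T_0^{-1}$ and every $B_n$ has spectral radius at most $T_\infty$. From now on, all maps act on $\ell^2(G)\otimes_{\mathbb ZG}D$.

*Let $t<T_0$.* Then $1-tA$ is a chain isomorphism. By (T3) and Lemma 1,

$$
\rho_T(t)=\tau(1-tA)=\sum_n(-1)^n\ln\det(1-tA_n)=0.
$$

*Let $t>T_\infty$.* For the same reason, $1-t^{-1}B$ is a chain isomorphism with $\tau(1-t^{-1}B)=0$. Moreover,

$$
1-tA\ \simeq\ AB-tA\ =\ (-t)\cdot A\cdot(1-t^{-1}B),
$$

so $1-tA$ is a chain homotopy equivalence. We have $\tau(A)=0$ by (3), and $\tau(-t\cdot\mathrm{id})=\sum_n(-1)^nr_n\ln t=\chi(F)\ln t$ by (T3). Hence (T2) gives

$$
\rho_T(t)=\tau(1-tA)=\tau(-t\cdot\mathrm{id})+\tau(A)+\tau(1-t^{-1}B)=\chi(F)\ln t.
$$

This proves the theorem. ∎

## Appendix. Finiteness between the two ranges

The definition of $\overline\rho^{(2)}$, here as in [HL], presupposes that $\rho_X(t)$ is finite for every $t>0$. The computation of $\rho_T$ above did not use this. For completeness, we show that in our situation it follows from the same arguments, so that not even this fact need be taken from [L18] or [Liu].

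Let $G$ be residually finite, and let $M\in M_r(\mathbb CG)$ have weight $1$. We claim that $\det(1-M)\ge1$.

Fix $\delta,\varepsilon>0$. For $|\zeta|=1$ put $P_\zeta=\delta+(1-\zeta M)^*(1-\zeta M)$. The spectra of all $P_\zeta$ and $(P_\zeta)_Q$ lie in one compact interval in $(0,\infty)$. Choose a polynomial $p$ within $\varepsilon$ of $\ln$ there. The matrices $p(P_\zeta)$ are supported in one finite subset of $G$, so a single $Q$ satisfies (1) for all of them.

The polynomial $\operatorname{Det}(1-zM_Q)$ equals $1$ at $z=0$. By the maximum principle, it has modulus at least $1$ at some $\zeta$ on the unit circle. For this $\zeta$ we have $\operatorname{Det}(P_\zeta)_Q\ge1$, and rotation invariance gives

$$
\operatorname{tr}\ln P_1=\operatorname{tr}\ln P_\zeta
\ge|Q|^{-1}\ln\operatorname{Det}(P_\zeta)_Q-2r\varepsilon\ge-2r\varepsilon.
$$

Let $\varepsilon\to0$ and then $\delta\to0$. Monotone convergence proves the claim.

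The skeleta of $F$ filter $\operatorname{cone}(1-tA)$, and the quotients are the two-term complexes with differentials $1-tA_n$. These are det-acyclic by the claim and Lemma 1. By the sum formula and (T4), the twisted complexes of $T$ and $X$ are det-acyclic for every $t>0$.
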